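\documentclass[preprint,aps,prd]{revtex4}
\usepackage{amsmath,amssymb}

\def\re{\mathrm{Re}}
\def\im{\mathrm{Im}}
\def\BR{\mathcal{B}}
\def\ACP{\mathcal{A}_{CP}}

\begin{document}

\title{Bounding the CKM phase angle $\gamma$ from the $B\to K\pi$ isospin
quadrangles\\ with an arbitrary QCD penguin amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We derive a new bound on the CKM angle $\gamma$ from the isospin
quadrangles of $B\to K\pi$ decays. The existing SU(3)-free constraints from these
decays, due to Fleischer and Mannel and to Kim, Oh and Yoon, require
$B^+\to K^0\pi^+$ to carry almost no weak phase. We remove this requirement,
without using flavor SU(3) symmetry or a Dalitz-plot analysis, so that the bound
survives large rescattering and CP violating new physics in the QCD penguin. In its
place we assume one inequality between isovector amplitudes, and we show that some
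such condition is necessary. The bound is optimal under its assumptions. It is at
least as strong in width as the Fleischer--Mannel bound under explicit conditions
which the current central values meet. Neglecting the color-suppressed electroweak
penguin, and taking the standard root for the phase in $S_{K_S\pi^0}$, we find
$\gamma\le(62\pm7)^\circ$ or $\gamma\ge(112\pm7)^\circ$. The excluded interval is
$(50\pm9)^\circ$ wide, compared with $(37\pm6)^\circ$ for the Fleischer--Mannel
bound. The color-suppressed electroweak penguin is then included exactly. If it has
the expected sign, the central value of the first limit rises only to $65^\circ$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

The angle $\gamma$ of the Cabibbo-Kobayashi-Maskawa (CKM) unitarity triangle can be
reached both in tree-level decays and in penguin-dominated decays. Comparing the
two is a test of the standard model (SM), and the test is more informative when
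each side depends on few assumptions. In this letter we improve the constraint on
$\gamma$ that follows from $B\to K\pi$ decays and isospin symmetry.

The tree-level value comes from $B\to DK$ decays, through the methods of Gronau,
London and Wyler, of Atwood, Dunietz and Soni, and of Giri, Grossman, Soffer and
Zupan~\cite{DK}. The average is $\gamma=(66.4\pm2.8)^\circ$~\cite{HFLAV}.

The isospin analysis of $B\to K\pi$ was introduced by Nir and Quinn~\cite{NQ}, but
in its original form it fails because of electroweak (EW) penguins~\cite{DH}. Most
later work controls them with flavor SU(3)~\cite{NR,BF,Imbeault}. In particular,
Buras and Fleischer~\cite{BF} observed that the mixing-induced CP asymmetry
$S_{K_S\pi^0}$ then takes care of rescattering. The most recent analyses of this
asymmetry still fix the $I=3/2$ amplitude by SU(3)~\cite{FJPZ,Malami}. Relations
between EW penguins and trees based on isospin have also been
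proposed~\cite{BBJLR}; we do not use them. Isospin methods for $\gamma$ that
tolerate rescattering are known for other decays, but they need $B_s$ mesons,
angular distributions or Dalitz plots~\cite{other}.

For $B\to K\pi$ itself there are two constraints that use neither SU(3) nor a
calculated tree amplitude. The first is the Fleischer--Mannel (FM) bound
$\sin^2\gamma\le R$, where $R$ is the ratio of the CP-averaged $K^+\pi^-$ and
$K^0\pi^+$ rates~\cite{FM}. The second, which is the closest to our work, is the
quadrangle construction of Kim, Oh and Yoon (KOY)~\cite{KOY}. From the 2008 data
they obtained $\gamma=(70^{+5+1+2}_{-14-1-3})^\circ$ or
$106^\circ<\gamma<180^\circ$. Both methods need the phase between
$A(B^+\to K^0\pi^+)$ and its CP conjugate, which is set to zero or taken from QCD
factorization~\cite{BBNS}. This phase is not measured, since the direct CP
asymmetry compares only the two moduli. Rescattering or isospin-conserving new
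physics can generate it, and then the FM bound fails~\cite{rescatt,GNK}.

We would like to constrain $\gamma$ while leaving this phase free. Write
\begin{eqnarray}
&&a=A(B^+\to K^0\pi^+),\qquad\quad~~ b=-A(B^0\to K^+\pi^-),\nonumber\\
&&u=-\sqrt2A(B^+\to K^+\pi^0),\qquad v=\sqrt2A(B^0\to K^0\pi^0),
\end{eqnarray}
and denote CP conjugate quantities by a bar. The isospin relations~\cite{NQ} are
\begin{equation}
\label{ISO}
a+b=u+v\equiv s,\qquad \bar a+\bar b=\bar u+\bar v\equiv\bar s .
\end{equation}
Following the idea of Refs.~\cite{BF,KOY}, we use $S_{K_S\pi^0}$ to obtain the
phase between $v$ and $\bar v$. The new point is that each quadrangle forces a
minimum angle between $v$ and the tree amplitude, whatever the QCD penguin may be.
This angle is enlarged by an excess in the rate sum rule of Lipkin and of Gronau
and Rosner~\cite{Lipkin}, a piece of information that the FM bound does not use.

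The eight sides follow from Table~\ref{Table1} through
\begin{equation}
\BR^{ij}\propto\tau_{B^{(+,0)}}\frac{|A^{ij}|^2+|\bar A^{ij}|^2}{2},\qquad
\ACP^{ij}=\frac{|\bar A^{ij}|^2-|A^{ij}|^2}{|\bar A^{ij}|^2+|A^{ij}|^2},
\end{equation}
where $A^{ij}=A(B\to K^i\pi^j)$. We choose units with $|a|^2+|\bar a|^2=2$, so that
$|b|^2+|\bar b|^2=2R$. Isospin is treated as exact throughout.

\begin{table}[t]
\caption{Averages for $B\to K\pi$ decays~\cite{PDG}. We also use
$S_{K_S\pi^0}=0.64\pm0.13$, $\sin2\beta=0.709\pm0.011$ and
$\tau_{B^+}/\tau_{B^0}=1.076\pm0.004$.}
\label{Table1}
\begin{tabular}{c||c|c}
\hline
decay mode~ & ~$\BR\,(10^{-6})$~ & $\ACP$\\
\hline
$K^0\pi^+$ & $23.9\pm0.6$ & ~$-0.003\pm0.015$\\
$K^+\pi^0$ & $13.2\pm0.4$ & $0.027\pm0.012$\\
$K^+\pi^-$ & $20.0\pm0.4$ & ~$-0.083\pm0.003$\\
$K^0\pi^0$ & $10.1\pm0.4$ & $0.00\pm0.08$\\
\hline
\end{tabular}
\end{table}

\section{Bounding $\gamma$ using the isospin quadrangles.}
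\label{sec:2}

We begin by separating the isovector amplitudes. Any $\Delta I=0$ operator
contributes equally to $a$, $b$, $u$ and $v$. It therefore cancels in
\begin{equation}
\label{TC}
t\equiv b-a=\mathcal T\,(e^{i\gamma}-\zeta),\qquad
c\equiv a-v=u-b=\mathcal C\,e^{i\gamma}-\mathcal E ,
\end{equation}
and in $\bar t,\bar c$, which have $\gamma\to-\gamma$. Here $\mathcal T$ and
$\mathcal C$ are the effective color-allowed and color-suppressed tree amplitudes,
annihilation included. The color-allowed EW penguin is $\mathcal E$, and the
color-suppressed one is $\zeta\mathcal T$. The first relation underlies Fleischer's
triangle analysis~\cite{Fleischer95,BF}. We take $0<\gamma<\pi$ and define
\begin{equation}
r=|t|,\qquad \bar r=|\bar t|,\qquad 2\gamma_t=\arg(t/\bar t).
\end{equation}
If $\zeta=0$, then $r=\bar r$ and $\gamma_t=\gamma$. We give numbers for this case
first and restore $\zeta$ at the end. The geometry below holds for any $\zeta$. As
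in Ref.~\cite{KOY}, we discard tree amplitudes larger than the penguin by
requiring $r,\bar r\le1$. The expected size is $r\approx0.15$~\cite{BF}.

The relative position of the two quadrangles is given by
$\theta=\arg(\bar v/v)$, which is measured through
\begin{equation}
\label{THETA}
S_{K_S\pi^0}=\sqrt{1-(\ACP^{00})^2}\,\sin(2\beta-\theta).
\end{equation}
Our formulas hold for either root of this equation. For numerical values we assume
the standard one, $\cos(2\beta-\theta)>0$, which gives $\theta=(5.4\pm9.7)^\circ$.
The other root, $\theta\approx-95^\circ$, would shift the excluded interval found
below by $+50^\circ$ without changing its width.

We now solve the quadrangles. Let $p=|a|^2-|b|^2$ and $n=|u|^2-|v|^2$. From
Eq.~(\ref{ISO}),
\begin{equation}
\label{DIAG}
|s|^2=2(|a|^2+|b|^2)-r^2,\qquad \re(ts^*)=-p .
\end{equation}
We call $r$ admissible if the triangles with sides $(|a|,|b|,|s|)$ and
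$(|u|,|v|,|s|)$ exist. Denote the angles that $t$, $v$ and $a$ make with the
diagonal $s$ by $\pi/2+\eta$, $\kappa$ and $\kappa_a$, all in $[0,\pi]$. They are
known functions of $r$:
\begin{equation}
\label{ANGLES}
\sin\eta=\frac{p}{r|s|},\qquad
\cos\kappa=\frac{|s|^2-n}{2|v||s|},\qquad
\cos\kappa_a=\frac{|s|^2+p}{2|a||s|}.
\end{equation}
Two signs remain in each quadrangle. We put $\arg(t/s)=\epsilon(\pi/2+\eta)$ and
$\arg(v/s)=-\epsilon\nu\kappa$ with $\epsilon,\nu=\pm1$. Since $2a=s-t$, we have
$\arg(a/s)=-\epsilon\kappa_a$. Thus $\nu=+1$ means that $a$ and $v$ lie on the same
side of the diagonal. Subtracting $\arg(\bar t/\bar v)$ from $\arg(t/v)$, and doing
the same with $a$ in place of $v$, gives modulo $2\pi$
\begin{eqnarray}
\label{MASTER}
2\gamma_t+\theta&=&\epsilon\left(\tfrac\pi2+\eta+\nu\kappa\right)
-\bar\epsilon\left(\tfrac\pi2+\bar\eta+\bar\nu\bar\kappa\right),\\
\label{MASTERA}
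2\gamma_t+\phi&=&\epsilon\left(\tfrac\pi2+\eta+\kappa_a\right)
-\bar\epsilon\left(\tfrac\pi2+\bar\eta+\bar\kappa_a\right),
\end{eqnarray}
where $\phi=\arg(\bar a/a)$ is the unmeasured phase of Sec.~\ref{sec:1}.

The converse also holds. Choose any admissible $r,\bar r$ and any four signs, draw
the two quadrangles, and rotate the second until $\arg(\bar v/v)=\theta$. The
resulting amplitudes obey Eq.~(\ref{ISO}) and reproduce all nine observables. If
$r=\bar r$ and $\sin\gamma_t\ne0$, they have the form (\ref{TC}) with $\zeta=0$ and
$\gamma=\gamma_t$. Hence Eq.~(\ref{MASTER}) describes all solutions. With
$|a|=|\bar a|$, $\phi=0$ and $r=\bar r$, Eqs.~(\ref{MASTER}) and (\ref{MASTERA})
give in closed form the sixteen curves of $\gamma$ versus $\theta$ plotted by KOY.
We leave $\phi$ free and use Eq.~(\ref{MASTER}) alone.

Next, we turn to the signs $\nu$ and $\bar\nu$. Let $d=u-v=t+2c$. Since $2v=s-d$,
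one can take $\nu=+1$ exactly when $\im(ts^*)\,\im(ds^*)\ge0$. The real part of
$(ts^*)(ds^*)^*=|s|^2td^*$, together with $\re(ds^*)=n$, gives
\begin{equation}
\im(ts^*)\,\im(ds^*)=r^2|s|^2\left[1+2\,\re(c/t)\right]+pn .
\end{equation}
For $pn\ge0$ and $\bar p\bar n\ge0$, as in the central values of
Table~\ref{Table1}, it follows that
\begin{equation}
\label{HYP}
\re(c/t)\ge-\tfrac12\ \ \text{and}\ \ \re(\bar c/\bar t)\ge-\tfrac12
\qquad\Longrightarrow\qquad \nu=\bar\nu=+1 .
\end{equation}
The orientation $\nu=\bar\nu=+1$ is the assumption that replaces $\phi\approx0$.
The inequality in (\ref{HYP}) says that the $I=3/2$ amplitude $t+c$ is not smaller
in modulus than $c$. It contains no isoscalar amplitude.

This inequality is a hypothesis and does not follow from isospin, but it leaves
much room. For $\zeta=0$ it reads
$\re(qe^{\mp i\gamma})\le\frac12+\re(\mathcal C/\mathcal T)$ with
$q=\mathcal E/\mathcal T$. In the SM one expects $q\approx0.7$ with a small phase,
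and $\re(\mathcal C/\mathcal T)>0$~\cite{NR,BF,BBNS}. To exclude a value of
$\gamma$ we need the inequality only at that value, and all the values we exclude
have $|\cos\gamma|<1/2$. There it holds for every real $q$ between $-1$ and $1$ if
$\re(\mathcal C/\mathcal T)\ge0$. It also holds for $|q|\le0.7$ with any strong and
weak phases if $\re(\mathcal C/\mathcal T)\ge0.2$.

We can now derive the bound. Write the angle between $t$ and $v$ as $\pi/2+h$,
with $|h|\le\pi/2$. For $\nu=+1$,
\begin{equation}
\label{H}
h(r)=\min\{\eta+\kappa,\ \pi-\eta-\kappa\}.
\end{equation}
Equation~(\ref{MASTER}) becomes
$2\gamma_t+\theta=\pm(\pi/2+h)\pm(\pi/2+\bar h)$. Let $\|x\|$ be the distance from
$x$ to the nearest multiple of $\pi$. Then $\|\gamma_t+\theta/2-\pi/2\|$ equals
$|h+\bar h|/2$ if the two signs agree, and $\pi/2-|h-\bar h|/2$ if they differ. The
second value is never below the first, because
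$|h+\bar h|+|h-\bar h|=2\max(|h|,|\bar h|)\le\pi$. In all cases, therefore,
\begin{equation}
\label{POINT}
\left\|\gamma_t+\frac\theta2-\frac\pi2\right\|\ \ge\ \frac{h(r)+\bar h(\bar r)}{2}.
\end{equation}
For $\zeta=0$, minimizing over admissible $r$ gives our main result,
\begin{equation}
\label{BOUND}
\left\|\gamma+\frac\theta2-\frac\pi2\right\|\ \ge\ \Phi_0\equiv
\min_{r\le1}\frac{h(r)+\bar h(r)}{2}.
\end{equation}
It excludes an interval whose center is fixed by $\theta$ and whose half-width
$\Phi_0$ depends only on the eight rates. When $\Phi_0>0$ the interval cannot be
enlarged without further input. Indeed, the converse construction at the
minimizing $r$ gives amplitudes with $\nu=\bar\nu=+1$ that fit all nine observables
and put $\gamma$ at either edge.

Let us now bound $\Phi_0$ from below analytically. Define
\begin{equation}
X=|a|-|b|,\qquad Y=\frac{\sqrt{|u|/|v|}}{|u|+|v|},\qquad
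D=(|u|+|v|)^2-2(|a|^2+|b|^2),
\end{equation}
and suppose that both quadrangles satisfy
\begin{equation}
\label{COND}
p>0,\qquad n\ge0,\qquad D\ge0,\qquad \kappa_{\max}\le\pi/2 ,
\end{equation}
where $\kappa_{\max}$ is the largest value of $\kappa$ or $\bar\kappa$ for
$r,\bar r\le1$. These are conditions on measured rates, and Eq.~(\ref{BOUND})
itself does not need them. For $n\ge0$, Eq.~(\ref{ANGLES}) shows that $\kappa$
increases with $r$, so $\kappa_{\max}$ is reached at the largest allowed $r$. Under
(\ref{COND}), both $h$ and $\bar h$ are non-negative. If the second entry of
Eq.~(\ref{H}) applies in one quadrangle, its $h$ is at least
$\pi/2-\kappa_{\max}$. Hence
\begin{equation}
\label{WRAP}
\frac{h+\bar h}{2}\ge\min\left\{F,\ \frac\pi4-\frac{\kappa_{\max}}2\right\},\qquad
F\equiv\frac{\eta+\kappa+\bar\eta+\bar\kappa}{2},
\end{equation}
and it remains to bound $F$. We do so in two ways.

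The first way compares $F$ with the FM bound. The function
\begin{equation}
2|s|(\cos\kappa_a-\cos\kappa)=\frac{|s|^2+p}{|a|}-\frac{|s|^2-n}{|v|}
\end{equation}
is linear in $|s|^2$. Since $D\ge0$ implies $|u|+|v|\ge|a|+|b|$, the two triangles
exist for $\max\{|a|-|b|,|u|-|v|\}\le|s|\le|a|+|b|$. At the upper end
$\kappa_a=0$. At the lower end either $\kappa_a=0$ or $\kappa=\pi$. The function is
thus non-negative at both ends, and so $\kappa\ge\kappa_a$ everywhere.

Now $s=t+2a$ lies between $t$ and $a$. The angle between $t$ and $a$ is therefore
$\pi/2+g$, with $g=\eta+\kappa_a\in[0,\pi/2]$. From $b=a+t$ we get
$\sin g=(p+r^2)/(2|a|r)$. For $r=\bar r$, the concavity of the sine and
$p+\bar p=2(1-R)$ give
\begin{equation}
\sin\frac{g+\bar g}{2}\ge\frac{1-R+r^2}{2r\max(|a|,|\bar a|)}
\ge\sqrt{\frac{1-R}{1+|\ACP^{0+}|}}\equiv\sin\Phi_{\rm FM}.
\end{equation}
For $\ACP^{0+}=0$, as FM assume, $\Phi_{\rm FM}$ is the half-width of the interval
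excluded by $\sin^2\gamma\le R$. Since $F\ge(g+\bar g)/2$, we have shown under
(\ref{COND}) that
\begin{equation}
\label{DOM}
\Phi_0\ge\Phi_{\rm FM}\qquad\text{whenever}\qquad
\kappa_{\max}\le\pi/2-2\Phi_{\rm FM}.
\end{equation}
Freeing the QCD penguin then costs nothing in the width of the excluded interval.

The second way shows how much is gained. From $|s|\le|a|+|b|$ we have
$\eta\ge\sin\eta\ge X/r$. For $\kappa$, use $|s|\le|u|+|v|$ and
$(|u|+|v|)^2-|s|^2=r^2+D$ to obtain
\begin{eqnarray}
\kappa^2\ge2(1-\cos\kappa)
&=&\frac{|u|+|v|-|s|}{|v|}\left(1+\frac{|u|-|v|}{|s|}\right)\nonumber\\
&\ge&\frac{r^2+D}{2|v|(|u|+|v|)}\cdot\frac{2|u|}{|u|+|v|}=Y^2(r^2+D).
\end{eqnarray}
For any $\chi\in[0,\pi/2]$ one has $\sqrt{r^2+D}\ge r\cos\chi+\sqrt D\sin\chi$, so
\begin{equation}
\label{ONE}
\eta+\kappa\ge\frac Xr+rY\cos\chi+Y\sqrt D\sin\chi .
\end{equation}
We add the barred inequality at $\bar r=r$ and eliminate $r$ by the inequality of
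arithmetic and geometric means:
\begin{equation}
\label{CLOSED}
F\ge\sqrt{(X+\bar X)(Y\cos\chi+\bar Y\cos\bar\chi)}
+\tfrac12\Big(Y\sqrt D\sin\chi+\bar Y\sqrt{\bar D}\sin\bar\chi\Big).
\end{equation}
The angles $\chi$ and $\bar\chi$ may be chosen freely. For $\chi=\bar\chi=0$ and
nearly equal sides, the right-hand side is about $\sqrt{1-R}$, the FM value. The
gain comes from $D$ and $\bar D$. Note that $D=2\Delta-(|u|-|v|)^2$, where
$\Delta=|u|^2+|v|^2-|a|^2-|b|^2$ is the excess in the rate sum rule~\cite{Lipkin}.
Although $\Delta$ is of second order in the isovector amplitudes, it enters the
bound through its square root.

\begin{table}[t]
\caption{The angles of Eq.~(\ref{ANGLES}), in degrees, for the central values
(\ref{SIDES}) and $\bar r=r$.}
\label{Table2}
\begin{tabular}{c||cc|cc|c}
\hline
$r$ & $\eta$ & $\kappa$ & $\bar\eta$ & $\bar\kappa$ & ~$(h+\bar h)/2$\\
\hline
~0.10~ & ~8.1~ & ~3.7~ & ~64.0~ & ~20.3~ & 48.0\\
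0.15 & 5.4 & 5.0 & 36.9 & 20.6 & 33.9\\
0.20 & 4.0 & 6.4 & 26.8 & 21.0 & 29.1\\
0.30 & 2.7 & 9.3 & 17.6 & 22.2 & 25.9\\
0.36 & 2.3 & 11.1 & 14.7 & 23.0 & 25.6\\
0.50 & 1.7 & 15.3 & 10.7 & 25.6 & 26.6\\
1.00 & 0.9 & 31.7 & 6.0 & 38.7 & 38.7\\
\hline
\end{tabular}
\end{table}

We now insert the data. The central values of Table~\ref{Table1} give
\begin{eqnarray}
\label{SIDES}
(|a|^2,|b|^2,|u|^2,|v|^2)&=&(1.0030,\ 0.9752,\ 1.0748,\ 0.9094),\nonumber\\
(|\bar a|^2,|\bar b|^2,|\bar u|^2,|\bar v|^2)&=&(0.9970,\ 0.8257,\ 1.1344,\ 0.9094).
\end{eqnarray}
Thus $(X,Y,D)=(0.0140,0.5239,0.005)$ and
$(\bar X,\bar Y,\bar D)=(0.0898,0.5235,0.430)$. The angles are listed in
Table~\ref{Table2}, where $\kappa_{\max}=38.7^\circ$. The conditions in
(\ref{COND}) and (\ref{DOM}) are met, and the second entry in Eq.~(\ref{WRAP}) is
$25.6^\circ$. With $\chi=11^\circ$ and $\bar\chi=61^\circ$, Eq.~(\ref{CLOSED})
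gives $F\ge0.282+0.154=0.436$. The row $r=0.36$ bounds the minimum from above, so
\begin{equation}
24.9^\circ\le\Phi_0\le25.6^\circ .
\end{equation}

To propagate the experimental errors we differentiate Eq.~(\ref{ANGLES}) at
$r=0.36$. The displacement of the minimum does not matter at first order. In
radians,
\begin{eqnarray}
\label{LIN}
\delta\Phi_0&\simeq&0.33\,\delta\ln\BR^{0+}-2.38\,\delta\ln\BR^{+-}
+1.15\,\delta\ln\BR^{+0}+0.90\,\delta\ln\BR^{00}\nonumber\\
&&+\,0.37\,\delta\ACP^{0+}+0.23\,\delta\ACP^{+-}
-0.38\,\delta\ACP^{+0}-0.38\,\delta\ACP^{00}.
\end{eqnarray}
Adding in quadrature gives $\Phi_0=(25\pm4.4)^\circ$, while the same data give
$\Phi_{\rm FM}=(18.4\pm2.8)^\circ$. The center of the interval is
$90^\circ-\theta/2=(87.3\pm4.9)^\circ$. For $\zeta=0$ the result is
\begin{equation}
\label{RESULT}
\gamma\le(62\pm7)^\circ\qquad\text{or}\qquad\gamma\ge(112\pm7)^\circ .
\end{equation}
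The corresponding FM limits are $(72\pm3)^\circ$ and $(108\pm3)^\circ$, and they
hold only for $\phi=0$. The first limit in Eq.~(\ref{RESULT}) is compatible with
the $B\to DK$ value and is close to being saturated by it.

The errors in Eq.~(\ref{RESULT}) are linearly propagated, without correlations.
They are not the result of a likelihood fit and should not be scaled to high
confidence levels. The gain in width is driven by
$(\Delta+\bar\Delta)/2=0.11\pm0.06$ and will shrink if this excess does. Owing to
the error of $S_{K_S\pi^0}$, the second limit is at present no stronger than its FM
counterpart once errors are included. The recent LHCb measurement of
$\ACP^{0+}$~\cite{LHCb} is not in Table~\ref{Table1}. By Eq.~(\ref{LIN}), a change
of $0.02$ in that asymmetry moves $\Phi_0$ by about $0.4^\circ$.

Table~\ref{Table2} also shows that the orientation assumption cannot simply be
dropped. Take $\nu=\bar\nu=-1$, $\bar\epsilon=-\epsilon$ and $r=\bar r$. Then
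Eq.~(\ref{MASTER}) gives
$\gamma=87.3^\circ\pm\frac12(\eta-\kappa+\bar\eta-\bar\kappa)$. The last term
passes continuously from $24.0^\circ$ at $r=0.1$ to $-5.6^\circ$ at $r=0.3$. Every
$\gamma$ between $64^\circ$ and $111^\circ$ therefore fits all nine central values
exactly, with $\zeta=0$ and with both isospin relations intact. This range covers
the whole interval excluded by FM and the gap between the two KOY solutions. So the
validity of Eq.~(\ref{ISO}) is not enough to protect the KOY method from new
physics, contrary to what is stated in Ref.~\cite{KOY}. That method is insensitive
to new physics in $c$, but not to a new weak phase in the QCD penguin.

If $r$ is supplied, Eq.~(\ref{MASTER}) turns the bound into a determination of
$\gamma$ that is still independent of $\phi$. With $\nu=\bar\nu=+1$, the
sixteen-fold ambiguity is reduced to a four-fold one. For $r=0.15$ the central
solutions are $21^\circ$, $53^\circ$, $121^\circ$ and $154^\circ$. The second one
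depends only weakly on $r$: the rows $0.15\le r\le0.5$ of Table~\ref{Table2} all
place it between $53^\circ$ and $62^\circ$.

Finally, we restore the color-suppressed EW penguin, for any complex $\zeta$ with
$|\zeta|<1$. Its first effect is that $r\ne\bar r$. We allow for this completely by
minimizing Eq.~(\ref{POINT}) over $r$ and $\bar r$ independently, and call the
minimum $\Phi_*$. Treating Eq.~(\ref{ONE}) separately in each quadrangle gives
\begin{equation}
F\ge\sqrt{XY\cos\chi}+\sqrt{\bar X\bar Y\cos\bar\chi}
+\tfrac12\Big(Y\sqrt D\sin\chi+\bar Y\sqrt{\bar D}\sin\bar\chi\Big).
\end{equation}
For $\chi=24^\circ$ and $\bar\chi=51^\circ$ the right-hand side is
$0.082+0.172+0.141=0.395$. Together with Eq.~(\ref{WRAP}) and the entries $r=0.15$,
$\bar r=0.5$ of Table~\ref{Table2}, this gives
$22.6^\circ\le\Phi_*\le23.4^\circ$. Hence $\gamma_t\le65^\circ$ or
$\gamma_t\ge110^\circ$, to the nearest degree.

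The second effect is that $\gamma_t\ne\gamma$. By Eq.~(\ref{TC}), $2\gamma_t$ is
the angle under which the arc of the unit circle from $e^{-i\gamma}$ to
$e^{i\gamma}$ is seen from the interior point $\zeta$. Thus $0<\gamma_t<\pi$, and
\begin{equation}
2(\gamma_t-\gamma)=\arg(1-\zeta e^{-i\gamma})+\arg(1-\zeta^*e^{-i\gamma}).
\end{equation}
Each term is at most $\arcsin|\zeta|<\pi/2$ in modulus, so
$|\gamma_t-\gamma|\le\arcsin|\zeta|$. The sum lies in $(-\pi,\pi)$ and therefore
has the sign of
\begin{equation}
\im\left[(1-\zeta e^{-i\gamma})(1-\zeta^*e^{-i\gamma})\right]
=2\sin\gamma\,\left(\re\,\zeta-|\zeta|^2\cos\gamma\right).
\end{equation}
It follows that $\gamma\le\gamma_t$ whenever $\re\,\zeta\ge|\zeta|^2\cos\gamma$.
This is the expected sign, since in the SM
$\zeta\approx0.66\,a_2^{\rm eff}/a_1^{\rm eff}$ in terms of the effective color
factors, with estimates from $0.06$ to $0.17$~\cite{BF}. With this sign, the
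central values give
\begin{equation}
\label{RESULT2}
\gamma\le65^\circ\qquad\text{or}\qquad\gamma\ge110^\circ-\arcsin|\zeta| .
\end{equation}
The first limit contains no calculated hadronic parameter. If nothing is assumed
about the phase of $\zeta$, it becomes $65^\circ+\arcsin|\zeta|$, which is
$71^\circ$ for $|\zeta|=0.1$.

The independent minimization relies on $p>0$, and $p=0.03\pm0.04$ is not yet
established to be positive. For this reason Eq.~(\ref{RESULT2}) is given for
central values only. For data with $p\le0$, Eq.~(\ref{POINT}) still holds, and one
should minimize it with $\bar r/r$ restricted to lie between
$(1-|\zeta|)/(1+|\zeta|)$ and its inverse, as Eq.~(\ref{TC}) requires.

\section{Conclusion.}
\label{sec:3}

We have solved the $B\to K\pi$ isospin quadrangles in closed form and obtained from
them the bound (\ref{BOUND}) on $\gamma$. To our knowledge it is the first
SU(3)-free bound from these decays that needs no estimate of the weak phase of
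$B^+\to K^0\pi^+$. That input is replaced by an assumption on the orientation of
the quadrangles, which follows from an inequality between isovector amplitudes and
cannot simply be omitted. The bound is optimal, and under the conditions
(\ref{COND}) and (\ref{DOM}) its excluded interval is at least as wide as the FM
one. With the standard root for $\theta$ and no color-suppressed EW penguin, the
current data give $\gamma\le(62\pm7)^\circ$ or $\gamma\ge(112\pm7)^\circ$.
Including that penguin with its expected sign raises the central value of the first
limit to $65^\circ$.

The method does not compete in precision with $B\to DK$. Its use lies in the
comparison with that value. For a given root of Eq.~(\ref{THETA}), a significant
violation of the bound could not be attributed to charming penguins, isoscalar
rescattering or new physics in the QCD penguin. It would point to the isovector
amplitudes.

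\begin{thebibliography}{99}

\bibitem{DK}
M.~Gronau and D.~London, Phys.\ Lett.\ B {\bf 253}, 483 (1991);
M.~Gronau and D.~Wyler, Phys.\ Lett.\ B {\bf 265}, 172 (1991);
D.~Atwood, I.~Dunietz and A.~Soni, Phys.\ Rev.\ Lett.\ {\bf 78}, 3257 (1997);
A.~Giri, Y.~Grossman, A.~Soffer and J.~Zupan, Phys.\ Rev.\ D {\bf 68}, 054018 (2003).

\bibitem{HFLAV}
S.~Banerjee {\it et al.} (HFLAV), Phys.\ Rev.\ D {\bf 113}, 012008 (2026).

\bibitem{NQ}
Y.~Nir and H.~R.~Quinn, Phys.\ Rev.\ Lett.\ {\bf 67}, 541 (1991).

\bibitem{DH}
N.~G.~Deshpande and X.-G.~He, Phys.\ Rev.\ Lett.\ {\bf 74}, 26 (1995).

\bibitem{NR}
M.~Neubert and J.~L.~Rosner, Phys.\ Lett.\ B {\bf 441}, 403 (1998).

\bibitem{BF}
A.~J.~Buras and R.~Fleischer, Eur.\ Phys.\ J.\ C {\bf 11}, 93 (1999).

\bibitem{Imbeault}
M.~Imbeault, A.~Lemerle, V.~Pag\'e and D.~London,
Phys.\ Rev.\ Lett.\ {\bf 92}, 081801 (2004).

\bibitem{FJPZ}
R.~Fleischer, S.~J\"ager, D.~Pirjol and J.~Zupan,
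Phys.\ Rev.\ D {\bf 78}, 111501 (2008);
R.~Fleischer, R.~Jaarsma, E.~Malami and K.~K.~Vos,
Eur.\ Phys.\ J.\ C {\bf 78}, 943 (2018).

\bibitem{Malami}
E.~Malami, arXiv:2604.17496.

\bibitem{BBJLR}
B.~Bhattacharya, M.~Bouchard, A.~Jean, D.~London and I.~Ray, arXiv:2510.13969.

\bibitem{other}
R.~Fleischer, arXiv:hep-ph/9710331;
D.~Atwood and A.~Soni, arXiv:hep-ph/9805212;
M.~Ciuchini, M.~Pierini and L.~Silvestrini, arXiv:hep-ph/0602207;
M.~Gronau, D.~Pirjol, A.~Soni and J.~Zupan, arXiv:hep-ph/0608243.

\bibitem{FM}
R.~Fleischer and T.~Mannel, Phys.\ Rev.\ D {\bf 57}, 2752 (1998).

\bibitem{KOY}
C.~S.~Kim, S.~Oh and Y.~W.~Yoon, arXiv:0710.1523.

\bibitem{BBNS}
M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda,
Nucl.\ Phys.\ B {\bf 606}, 245 (2001).

\bibitem{rescatt}
J.-M.~G\'erard and J.~Weyers, arXiv:hep-ph/9711469;
A.~F.~Falk, A.~L.~Kagan, Y.~Nir and A.~A.~Petrov,
Phys.\ Rev.\ D {\bf 57}, 4290 (1998);
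R.~Fleischer, arXiv:hep-ph/9802433;
M.~Neubert, JHEP {\bf 9902}, 014 (1999).

\bibitem{GNK}
Y.~Grossman, M.~Neubert and A.~L.~Kagan, JHEP {\bf 9910}, 029 (1999).

\bibitem{Lipkin}
H.~J.~Lipkin, Phys.\ Lett.\ B {\bf 445}, 403 (1999);
M.~Gronau and J.~L.~Rosner, Phys.\ Rev.\ D {\bf 59}, 113002 (1999).

\bibitem{PDG}
S.~Navas {\it et al.} (Particle Data Group),
Phys.\ Rev.\ D {\bf 110}, 030001 (2024).

\bibitem{Fleischer95}
R.~Fleischer, Phys.\ Lett.\ B {\bf 365}, 399 (1996).

\bibitem{LHCb}
R.~Aaij {\it et al.} (LHCb Collaboration), arXiv:2512.09288.

\end{thebibliography}

\end{document}
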